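\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\unu}{{\boldsymbol{\nu}}}
\newcommand{\uempty}{{\boldsymbol{\emptyset}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\inv}{\operatorname{inv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Crystal isomorphisms and Uglov multipartitions]{Closed formulas for crystal isomorphisms and a non-recursive description of Uglov multipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

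\begin{abstract}
We give closed formulas for the crystal isomorphisms between the sets of Uglov multipartitions attached to two multicharges, in every level and for every $e\geq 2$. The formulas are maxima over plane partitions of explicit shape, and at most two are needed, however far apart the multicharges are. We also characterize all Uglov multipartitions, and in particular all Kleshchev multipartitions, in two ways which use neither the crystal graph nor its isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,l\geq 1$ and $e\geq 2$ be integers, let $q\in\mathbb{C}$ be a primitive $e$-th root of unity and let $\bs=(s_1,\dots,s_l)\in\Z^l$. The Ariki--Koike algebra $H_n$ has generators $T_0,\dots,T_{n-1}$, which satisfy the braid relations of type $B_n$ together with
\[
(T_0-q^{s_1})\cdots(T_0-q^{s_l})=0,\qquad (T_j-q)(T_j+1)=0\quad(j\geq1).
\]
Its simple modules are indexed by vertices of the crystal of the irreducible $\mathcal{U}_v(\widehat{\mathfrak{sl}}_e)$-module of highest weight $\Lambda_{s_1}+\dots+\Lambda_{s_l}$, see \cite{Ar,GJ}. The algebra and the crystal depend only on the multiset of residues of the $s_c$ modulo $e$. Each multicharge $\bs$ with these residues gives its own realization of the crystal, on the set $\Phi^{\bs}$ of Uglov $l$-partitions. The FLOTW and the Kleshchev $l$-partitions are the two extreme cases. The sets $\Phi^{\bs}$, and the crystal isomorphisms $\Psi_{\bs}^{\bt}:\Phi^{\bs}\to\Phi^{\bt}$ between them, are defined by induction on the rank. One would like to describe both directly.

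For $l=2$ and $s_1\leq s_2$, Jacon \cite{J1} computed $\Psi_{(s_1,s_2)}^{(s_1,s_2+e)}$ by a matching between the two rows of a symbol. Jacon and Lecouvey \cite{JL1} extended this elementary step to every level, and Gerber \cite{Ge1} treated the other components of the crystal of the Fock space. In these works a general map $\Psi_\bs^\bt$ is a product of elementary steps, whose number grows with the distance from $\bs$ to $\bt$. Such products also give an algorithm for producing $\Phi^\bs$ from the FLOTW $l$-partitions \cite[\S5.3]{JL1}. As far as we know, direct descriptions of $\Phi^\bs$ were available in three situations: for $0\leq s_1\leq\dots\leq s_l<e$ \cite{FLOTW}, for Kleshchev bipartitions \cite{AKT}, and, by recent work of Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite{AIM}, for Kleshchev $l$-partitions when $e=2$. The characterization in \cite{J2} concerns every multicharge, but it is recursive on the rank.

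We treat both problems for all $e$, $l$ and $\bs$.
\begin{itemize}
\item Theorem \ref{main} gives the number of nodes of each content in each component of $\Psi_\bs^\bt(\ulambda)$ in terms of maxima over plane partitions, whose shapes depend only on the two multicharges. It applies in particular whenever one of $\bs$, $\bt$ is a FLOTW multicharge, the other being arbitrary. Every isomorphism is thus obtained by using it at most twice. The isomorphism of \cite{J1} is the case of a shape with one box.
\item Theorem \ref{char} gives two necessary and sufficient conditions for $\ulambda$ to be in $\Phi^\bs$. The first asks for a labelling of the abacus of $\ulambda$ which is monotone from one component to the next. The second consists of $l$ inequalities and of the uniqueness of the solution of one equation.
\end{itemize}
The proofs are elementary. They adapt two ideas from finite type: the formula of Biane, Bougerol and O'Connell for products of Pitman transforms \cite{BBO}, and the defining chains of standard monomial theory \cite{LS,Li}.

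Section 2 recalls the crystal graphs and rewrites them in a periodic form. Section 3 deals with the exchange of two adjacent components. The formula for the isomorphisms is stated and proved in Section 4, and the characterizations of $\Phi^\bs$ in Section 5. The last section compares our arguments with earlier work.

\section{Crystal graphs of Fock spaces of level $l$}

\subsection{Uglov multipartitions}
Let $\ulambda=(\lambda^1,\dots,\lambda^l)$ be an $l$-partition and let $\bs\in\Z^l$. The node $(a,b,c)$, in row $a$ and column $b$ of the $c$-th component, has \emph{content} $b-a+s_c$. It is an \emph{$i$-node} if its content is $i$ modulo $e$. We order the addable and removable $i$-nodes of $\ulambda$ by increasing content, and those of equal content by decreasing $c$. In this order, write $A$ for each addable and $R$ for each removable $i$-node, and cancel factors $RA$ as long as possible. Then $\te_i$ removes the node of the leftmost remaining $R$, and $\tf_i$ adds the node of the rightmost remaining $A$. The result is $0$ if there is no such letter. This is the crystal of the Fock space of multicharge $\bs$ \cite{JMMO,FLOTW,U}, with the conventions of \cite{J1}.

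\begin{defn}
The set $\Phi^\bs$ of \emph{Uglov $l$-partitions} consists of the $l$-partitions obtained from $\uempty=(\emptyset,\dots,\emptyset)$ by applying operators $\tf_i$.
\end{defn}

This set is the crystal of the irreducible module of highest weight $\Lambda_{s_1}+\dots+\Lambda_{s_l}$. If $\bs$ and $\bt$ have the same multiset of residues, there is therefore a unique bijection $\Psi_\bs^\bt:\Phi^\bs\to\Phi^\bt$ which fixes $\uempty$ and commutes with the $\tf_i$. When $s_c-s_{c+1}\geq n$ for $1\leq c<l$, the elements of rank $n$ of $\Phi^\bs$ are the Kleshchev $l$-partitions of $n$, up to the usual changes of convention (see \cite[Ch.~6]{GJ}).

\subsection{Periodic symbols}\label{periodic}
Throughout the paper, $\ulambda$ and $\bs$ are extended to all indices $c\in\Z$ by
\[
\lambda^{c+l}=\lambda^c,\qquad s_{c+l}=s_c+e .
\]
We write $b\equiv c$ for congruence modulo $l$, and $[P]$ for $1$ or $0$ according as the statement $P$ is true or false. Intervals are intervals of integers. Put
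\[
X_c=\{\lambda^c_a-a+1+s_c\mid a\geq1\},\qquad\text{so that}\qquad X_{c+l}=X_c+e .
\]
The elements of $X_c$ are its \emph{beads}, and the other integers are its \emph{holes}. Adding a node of content $j$ moves a bead from $j$ to $j+1$. For $c,x\in\Z$ we define
\begin{gather*}
K_c(x)=\#\{y\leq x\mid y\notin X_c\},\\
N_c(x)=\sum_{b\geq c}K_b(x),\qquad \delta_c(x)=K_c(x)-K_{c-1}(x).
\end{gather*}
The sum is finite, and all three functions are invariant under $(c,x)\mapsto(c+l,x+e)$. We have $K_c=N_c-N_{c+1}$ and $\delta_c=2N_c-N_{c-1}-N_{c+1}$. Moreover
\begin{equation}\label{content}
\#\{\text{nodes of $\lambda^c$ of content }x\}=N_c(x)-N_{c+1}(x)-\max(x-s_c,0),
\end{equation}
so the functions $N_c$ determine $\ulambda$. Consecutive values of $\delta_c$ differ by at most $1$. We have $\delta_c(x)=0$ for $x\ll0$ and $\delta_c(x)=s_{c-1}-s_c$ for $x\gg0$. The functions attached to another $l$-partition will be written $N^\umu_c$, or $N'_c$ for $\ulambda'$, and so on.

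Fix $j\in\Z$. Give $X_c$ the letter $A$, $R$, $F$ or $O$ according as $X_c\cap\{j,j+1\}$ is $\{j\}$, $\{j+1\}$, $\{j,j+1\}$ or empty. The \emph{$j$-word} is the sequence of these letters for increasing $c\in\Z$. An addable or removable node of content $j-pe$ in the component $c_0\in[1,l]$ gives a letter $A$ or $R$ at the index $c_0+pl$. Thus the $j$-word lists the addable and removable $j$-nodes in decreasing order, and the crystal rule takes the following form.

\emph{Ignore the letters $F$ and $O$ and cancel factors $AR$. Then $\te_j$ changes the rightmost remaining $R$ into $A$, and $\tf_j$ changes the leftmost remaining $A$ into $R$. The change made at $(c,j)$ is repeated at every $(c+pl,j+pe)$.}

Let $\widehat{\mathfrak S}_l$ be the group of bijections $\sigma$ of $\Z$ such that $\sigma(c+l)=\sigma(c)+l$, and let $\bs\sigma$ be the multicharge $(s_{\sigma(c)})_c$. The multicharges with the same multiset of residues as $\bs$ are exactly the $\bs\sigma$. The rule above is unchanged by a shift of the indices. Hence, if $\sigma(c)=c+d$, the map $\Psi_\bs^{\bs\sigma}$ just replaces $X_c$ by $X_{c+d}$. For $l\geq2$, we denote by $\tau_c\in\widehat{\mathfrak S}_l$ the element which exchanges $b-1$ and $b$ for every $b\equiv c$.

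We call $\bs$ a \emph{FLOTW multicharge} if $s_c\leq s_{c+1}$ for all $c\in\Z$. After a shift of the indices, such a multicharge satisfies $0\leq s_1\leq\dots\leq s_l<e$. So the following known result applies to it.

\begin{prop}[{\cite[Th.~2.10]{FLOTW}, \cite[Th.~6.3.2]{GJ}}]\label{flotw}
Let $\bs$ be a FLOTW multicharge. Then $\ulambda\in\Phi^\bs$ if and only if:
\begin{enumerate}
\item[(F1)] $\lambda^c_a\geq\lambda^{c+1}_{a+s_{c+1}-s_c}$ for all $c\in\Z$ and $a\geq1$;
\item[(F2)] there is no $k>0$ such that every residue modulo $e$ occurs at the right end of a row of length $k$ of $\ulambda$.
\end{enumerate}
\end{prop}

\section{First results}

The results of this section are essentially known (see Section \ref{relation}). We prove them in the form in which they will be used.

\subsection{Running maxima}
We put
\[
M^-_c(x)=\max_{u\leq x}\delta_c(u),\qquad M^+_c(x)=\max_{u\geq x}\delta_c(u),\qquad \epsilon_c(\ulambda)=\max_{u\in\Z}\delta_c(u).
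\]

\begin{lem}\label{pitman}
Let $M$ be either $M^-_c$ or $M^+_c$. For all $y\leq z$,
\[
\max_{y\leq u\leq z}\bigl(\delta_c(u)-2M(u)\bigr)+M(y)+M(z)=\max_{y\leq u\leq z}\delta_c(u).
\]
\end{lem}

\begin{proof}
Take $M=M_c^-$. The other case follows by reversing the order of $\Z$. If $M(y)=M(z)$, then $M$ is constant on $[y,z]$ and there is nothing to prove. Otherwise the right-hand side is $M(z)$, and $\delta_c-2M\leq-M\leq-M(y)$ on $[y,z]$. Let $u$ be the largest integer with $M(u)=M(y)$. Then $u\in[y,z]$ and $\delta_c(u)\geq\delta_c(u+1)-1\geq M(u)$. So the bound $-M(y)$ is attained at $u$.
\end{proof}

\subsection{Exchange of two adjacent components}
Assume that $l\geq2$ and fix $c\in\Z$. We say that $\ulambda'$, with some multicharge, is the \emph{$(c,\pm)$-transform} of $\ulambda$ if
\begin{equation}\label{transform}
N'_b=N_b-M^\pm_b\quad\text{for }b\equiv c,\qquad N'_b=N_b\quad\text{for }b\not\equiv c .
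\end{equation}
The $(c,-)$-transform always exists. Indeed, if $\delta_b(x)>M_b^-(x-1)$, then $x$ is a bead of $X_{b-1}$ and a hole of $X_b$. For each $b\equiv c$, move all these beads from $X_{b-1}$ to $X_b$. This replaces $K_{b-1}$ by $K_{b-1}+M^-_b$ and $K_b$ by $K_b-M_b^-$, as required. We denote the result by $E_c\ulambda$. In its multicharge, $s_{b-1}$ and $s_b$ are replaced by $s_{b-1}-\epsilon_c(\ulambda)$ and $s_b+\epsilon_c(\ulambda)$.

\begin{lem}\label{commute}
The operators $\te_j$ and $\tf_j$ preserve $\epsilon_c$ and commute with $E_c$, where $E_c0=0$.
\end{lem}

\begin{proof}
Consider first the pair $(X_{c-1},X_c)$ alone, with its two letters in the $j$-word. The sixteen words of two letters form the singletons $AR$, $FO$, $OF$, $FF$, $OO$ and the five strings below. Next to each word we give the increments $(\delta_c(j)-\delta_c(j-1),\ \delta_c(j+1)-\delta_c(j))$.
\begin{gather*}
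AA\,(0,0)\to RA\,(-1,1)\to RR\,(0,0),\\
AO\,(1,0)\to RO\,(0,1),\qquad OA\,(-1,0)\to OR\,(0,-1),\\
FA\,(0,1)\to FR\,(1,0),\qquad AF\,(0,-1)\to RF\,(-1,0).
\end{gather*}
Along a string, the values $\delta_c(x)$ with $x\neq j$ and the maximum of $\delta_c$ on $[j-1,j+1]$ do not change. Hence neither $\epsilon_c$ nor the set of beads moved by $E_c$ outside $\{j,j+1\}$ changes. A bead at $j$ or $j+1$ is moved only in the strings $AO\to RO$ and $FA\to FR$, and only when $\delta_c(j-1)=M^-_c(j-1)$. These strings are then sent to $OA\to OR$ and $AF\to RF$ respectively. As for the singletons, $AR$ is sent to $AR$ or $OF$, the word $FO$ is sent to $FO$, $AR$ or $OF$, and the others are fixed. So $E_c$ maps each string isomorphically onto a string.

In the full $j$-word, we may first cancel inside each pair of indices $(b-1,b)$ with $b\equiv c$. What remains of a pair is the same before and after $E_c$. Therefore $\te_j$ and $\tf_j$ act on the same pair, or on the same index outside the pairs, for $\ulambda$ and for $E_c\ulambda$. The lemma follows from the case of one pair and from periodicity.
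\end{proof}

\begin{prop}\label{step}
Assume that $s_{c-1}\geq s_c$ and put $\bs'=\bs\tau_c$.
\begin{enumerate}
\item If $\ulambda\in\Phi^\bs$, then $\epsilon_c(\ulambda)=s_{c-1}-s_c$ and $\Psi_\bs^{\bs'}(\ulambda)=E_c\ulambda$.
\item Let $\ulambda$ be any $l$-partition with $\epsilon_c(\ulambda)=s_{c-1}-s_c$. Then $\ulambda$ is the $(c,+)$-transform of $E_c\ulambda$. Moreover $\ulambda\in\Phi^\bs$ if and only if $E_c\ulambda\in\Phi^{\bs'}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\uempty$, the map $E_c$ moves the beads $s_c+1,\dots,s_{c-1}$ and gives $\uempty$ with multicharge $\bs'$. So (1) follows from Lemma \ref{commute}.

For (2), put $\ulambda'=E_c\ulambda$ and let $b\equiv c$. We have $\delta'_b=\delta_b-2M_b^-$. For $z\gg0$, both $M_b^-(z)$ and $\delta_b(z)$ are equal to $\epsilon_c(\ulambda)$. Lemma \ref{pitman} then gives $\max_{u\geq y}\delta'_b(u)=-M^-_b(y)$ for all $y$, which is the first assertion. In particular, $E_c$ is injective on the $l$-partitions with $\epsilon_c=s_{c-1}-s_c$. By (1), this set contains $\Phi^\bs$, and $E_c$ maps $\Phi^\bs$ onto $\Phi^{\bs'}$. The second assertion follows.
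\end{proof}

\begin{cor}\label{elementary}
Let $\ulambda\in\Phi^\bs$. Then $\Psi_\bs^{\bs\tau_c}(\ulambda)$ is the $(c,-)$-transform of $\ulambda$ if $s_{c-1}\geq s_c$, and the $(c,+)$-transform of $\ulambda$ if $s_{c-1}\leq s_c$.
\end{cor}

\begin{proof}
The first case is Proposition \ref{step} (1). For the second, apply Proposition \ref{step} to the multicharge $\bs\tau_c$.
\end{proof}

\section{Characterization of the maps $\Psi_\bs^\bt$}

\subsection{Diagrams and fillings}\label{fillings}
A \emph{ray} is a subset $I=\{i_1<i_2<\cdots\}$ of $\Z$ which is bounded below and contains all large integers. Its \emph{centre} is the integer $m$ such that $i_a=m+a-1$ for $a\gg0$. Its \emph{diagram} $Y(I)$ is the Young diagram whose $a$-th row has length $m+a-1-i_a$. We give the box $(a,b)$ the \emph{colour} $m+a-b$, so that row $a$ has the colours $m+a-1,\dots,i_a+1$. The rays of centre $m$ are in bijection with the Young diagrams. Adding a box of colour $c$ amounts to replacing $c\in I$ by $c-1\notin I$.

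A filling $T:Y\to\Z$ of a Young diagram is \emph{increasing} (resp.\ \emph{decreasing}) if it is weakly increasing (resp.\ weakly decreasing) along the rows and down the columns. For $m,x\in\Z$ we put
\[
W_m(T)=\sum_{(a,b)\in Y}\delta_{m+a-b}\bigl(T(a,b)\bigr)
\]
and
\begin{align*}
\Gamma^+_{m,Y}(\ulambda;x)&=\max\{W_m(T)\mid T\text{ increasing on $Y$, with entries }\geq x\},\\
\Gamma^-_{m,Y}(\ulambda;x)&=\max\{W_m(T)\mid T\text{ decreasing on $Y$, with entries }\leq x\}.
\end{align*}
Both are $0$ if $Y$ is empty. Each $\delta_c$ is constant near $-\infty$ and near $+\infty$, so the entries may be confined to a finite interval.

\subsection{Main result}
Let $\sigma\in\widehat{\mathfrak S}_l$. An \emph{inversion} of $\sigma$ is a pair $a<b$ with $\sigma^{-1}(a)>\sigma^{-1}(b)$. We say that $\sigma$ is \emph{raising} for $\bs$ if $s_a\leq s_b$ for every inversion $a<b$, and \emph{lowering} for $\bs$ if $s_a\geq s_b$ for every inversion $a<b$. If $\bs$ is a FLOTW multicharge, every $\sigma$ is raising. If $\bs\sigma$ is a FLOTW multicharge, $\sigma$ is lowering.

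\begin{thm}\label{main}
Let $e\geq2$, $l\geq1$ and $\bs\in\Z^l$. Let $\sigma\in\widehat{\mathfrak S}_l$ be raising or lowering for $\bs$, and put $\bt=\bs\sigma$. For $c\in\Z$, let $m_c$ and $Y_c$ be the centre and the diagram of the ray $\{\sigma(c),\sigma(c+1),\dots\}$. Then, for every $\ulambda\in\Phi^\bs$, the $l$-partition $\umu=\Psi_\bs^\bt(\ulambda)$ is given by
\[
N^\umu_c(x)=N_{m_c}(x)-\Gamma^\pm_{m_c,Y_c}(\ulambda;x)\qquad(c,x\in\Z).
\]
The sign is $+$ if $\sigma$ is raising, and $-$ if $\sigma$ is lowering.
\end{thm}

The nodes of $\umu$ are then read off from \eqref{content}. Since every multicharge can be sorted into a FLOTW multicharge, we obtain all the isomorphisms.

\begin{cor}\label{all}
Let $\bs$ and $\bt$ be any two multicharges with the same multiset of residues, and let $\mathbf u$ be a FLOTW multicharge with these residues. Then $\Psi_\bs^\bt=\Psi_{\mathbf u}^\bt\circ\Psi_\bs^{\mathbf u}$. Theorem \ref{main} gives $\Psi_\bs^{\mathbf u}$ with the sign $-$ and $\Psi_{\mathbf u}^\bt$ with the sign $+$.
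\end{cor}

\begin{rem}
Let $l=2$, $s_1\leq s_2$ and $\bt=(s_1,s_2+e)$, which is the situation of the main theorem of \cite{J1}. We may take $\sigma(1)=1$ and $\sigma(2)=4$, and this element is raising. Then $Y_1$ is one box of colour $2$ and $Y_2$ is empty. We get $K_1^\umu=K_2-M_2^+$ and $K_2^\umu(x)=K_3(x)+M_2^+(x-e)$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
The main point is the behaviour of the maxima $\Gamma^\pm$ under one transform. It holds for arbitrary $l$-partitions.

\begin{prop}\label{transport}
Let $l\geq2$ and let $\ulambda'$ be the $(c,\pm)$-transform of $\ulambda$. Let $Y'$ be a Young diagram, coloured with the centre $m$, which has no removable box of colour $\equiv c$. Let $Y$ be obtained from $Y'$ by adding all its addable boxes of colour $\equiv c$. Then, with the same sign throughout,
\[
\Gamma^\pm_{m,Y}(\ulambda;x)=\Gamma^\pm_{m,Y'}(\ulambda';x)+[m\equiv c]\,M^\pm_m(x).
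\]
Equivalently, $N_m(x)-\Gamma^\pm_{m,Y}(\ulambda;x)=N'_m(x)-\Gamma^\pm_{m,Y'}(\ulambda';x)$.
\end{prop}

\begin{proof}
We treat the sign $-$ and write $M_b=M_b^-$. For the sign $+$, reverse all inequalities between entries. By \eqref{transform},
\[
\delta'_b=
\begin{cases}
\delta_b-2M_b&\text{if }b\equiv c,\\
\delta_b+[b-1\equiv c]\,M_{b-1}+[b+1\equiv c]\,M_{b+1}&\text{if }b\not\equiv c.
\end{cases}
\]
The diagrams $Y$ and $Y'$ have the same boxes of colour $\not\equiv c$. An assignment of entries to these boxes extends to a decreasing filling of $Y'$ with entries $\leq x$ if and only if it extends to such a filling of $Y$. Fix an assignment which extends. It contributes the same sum of values of the $\delta_b$, $b\not\equiv c$, to both sides. Two colours $\equiv c$ are never consecutive, so the remaining diagonals can be optimized independently of one another.

Let $b\equiv c$, and let $t_1\geq\dots\geq t_p$ denote the entries of colour $b$ in $Y'$. List the fixed entries of colours $b-1$ and $b+1$, together with $x$ if $b=m$, as $z_1\geq z_2\geq\cdots$. The first box of the diagonal is bounded above by exactly one of these numbers. The boxes to the right of and below its $i$-th box are the boxes above and to the left of its $(i+1)$-th box. Since $Y'$ has no removable box of colour $b$, the list has $2p+1$ terms if $Y'$ has an addable box of colour $b$, and $2p$ terms otherwise. The constraints on the $t_i$ are exactly
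\[
z_{2i-1}\geq t_i\geq z_{2i}\qquad(1\leq i\leq p).
\]
In $Y$, the entry of the added box, if there is one, is subject only to $t_{p+1}\leq z_{2p+1}$.

On the right-hand side of the proposition, the terms which involve $\delta_b$ or $M_b$ are
\[
\sum_{i=1}^p\bigl(\delta_b(t_i)-2M_b(t_i)\bigr)+\sum_h M_b(z_h).
\]
By Lemma \ref{pitman}, their maximum over the $t_i$ is
\[
\sum_{i=1}^p\ \max_{z_{2i}\leq u\leq z_{2i-1}}\delta_b(u)\ +\ \max_{u\leq z_{2p+1}}\delta_b(u),
\]
where the last term is present only if there is an addable box. This is the maximal contribution of the boxes of colour $b$ to the left-hand side. It remains to sum over $b\equiv c$ and to maximize over the fixed assignment.
\end{proof}

We prove the theorem by induction on the number of inversions of $\sigma$, counted up to translation by $l$. If there is none, then $\sigma(c)=c+d$ for some $d$. Each $Y_c$ is empty, $m_c=c+d$, and the result was noted in \S\ref{periodic}.

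Otherwise $l\geq2$, and $\sigma$ has an inversion of the form $k-1<k$. Put $\bs'=\bs\tau_k$, $\sigma'=\tau_k\sigma$ and $\ulambda'=\Psi_\bs^{\bs'}(\ulambda)$. Then $\bt=\bs'\sigma'$ and $\umu=\Psi_{\bs'}^\bt(\ulambda')$. The inversions of $\sigma'$ are the images under $\tau_k$ of the inversions of $\sigma$ other than the translates of $k-1<k$. So $\sigma'$ has one inversion fewer, and it is raising (resp.\ lowering) for $\bs'$ if $\sigma$ is so for $\bs$. By Corollary \ref{elementary}, $\ulambda'$ is the $(k,\pm)$-transform of $\ulambda$, with the sign of the theorem.

Let $I=\{\sigma(c),\sigma(c+1),\dots\}$ and $I'=\tau_kI$. For $b\equiv k$ we have $\sigma^{-1}(b-1)>\sigma^{-1}(b)$, so $b\in I$ implies $b-1\in I$. Hence $b-1\in I'$ implies $b\in I'$. This means that $Y(I')$ has no removable box of colour $\equiv k$. The ray $I=\tau_kI'$ has the same centre $m_c$ as $I'$, and $Y_c$ is obtained from $Y(I')$ by adding all addable boxes of colour $\equiv k$. The induction hypothesis and Proposition \ref{transport} give
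\[
N_c^\umu(x)=N'_{m_c}(x)-\Gamma^\pm_{m_c,Y(I')}(\ulambda';x)=N_{m_c}(x)-\Gamma^\pm_{m_c,Y_c}(\ulambda;x).
\]
This proves the theorem.\qed

\subsection{Examples}
Let $e=4$, $\bs=(0,1)$, $\bt=(0,9)$ and $\ulambda=((8),(4))$. We take $\sigma(1)=1$ and $\sigma(2)=6$. The rays for $c=1,2$ are $\{1,3,5,6,\dots\}$ and $\{3,5,6,\dots\}$. So $m_1=3$, $Y_1=(2,1)$, $m_2=4$ and $Y_2=(1)$. With
\[
S(x)=\max\{\delta_3(u)+\delta_2(v)+\delta_4(v')\mid x\leq u\leq\min(v,v')\},
\]
the theorem gives $K_1^\umu=K_3-S+M_4^+$ and $K_2^\umu(x)=K_4(x)-M_4^+(x)+S(x-4)$. Here $M_2^+(x)=-[x\geq0]$ and $M_4^+(x)=-[x\geq4]$, and we find
\[
\begin{array}{c|cccccccc}
x&<0&0&1&2&3&4&5,\dots,11&\geq12\\ \hline
K_3&0&0&0&0&0&1&x-3&x-4\\
\delta_3&0&0&-1&-2&-3&-3&-2&-3\\
S&0&-1&-2&-3&-4&-4&-4&-5\\
K_1^\umu&0&1&2&3&4&4&x&x
\end{array}
\]
Thus $X_1^\umu=\Z_{\leq-1}\cup\{4\}$. In the same way $X_2^\umu=\Z_{\leq7}\cup\{9,16\}$. Hence $\umu=((4),(7,1))$, as obtained in \cite{J1} by two successive matchings.

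Now let $e=2$, $\bs=(0,0,1)$ and $\bt=(2,0,3)$, with $\sigma(1)=4$, $\sigma(2)=2$ and $\sigma(3)=6$. The diagrams $Y_1,Y_2,Y_3$ are $(1),(2),\emptyset$, with centres $3,4,5$. Put $S(x)=\max_{x\leq u\leq v}(\delta_4(u)+\delta_3(v))$. For every $\ulambda\in\Phi^\bs$ we get
\[
K_1^\umu=K_3-M_3^++S,\qquad K_2^\umu=K_4-S,\qquad K_3^\umu(x)=K_5(x)+M_3^+(x-2).
\]
For $\ulambda=((2),(2),\emptyset)$, we have $M_3^+(x)=-[x\geq0]$ and $S(x)=-[x\geq0]-[x\geq4]$. This gives $\umu=((2),(1),(1))$.

\section{Characterization of the Uglov multipartitions}

\subsection{Statement}
We first attach some integers to $\bs$. Let $\inv(\bs)$ be the number of pairs $a<b$ with $1\leq a\leq l$ and $s_a>s_b$. It is zero exactly for the FLOTW multicharges. For $m\in\Z$, list the $s_a$ with $a<m$ as $p_1\geq p_2\geq\cdots$, list the $s_b$ with $b\geq m$ as $q_1\leq q_2\leq\cdots$, and put
\[
d_m(\bs)=\sum_{i\geq1}\max(p_i-q_i,0).
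\]
Next, for an $l$-partition $\ulambda$, let $\psi_c(x)$ be the smallest hole of $X_c$ which is $\geq x$. Finally, let $Q_L$ be the square Young diagram of side $L$.

\begin{thm}\label{char}
Let $e\geq2$, $l\geq1$ and $\bs\in\Z^l$, and fix an integer $L\geq2\inv(\bs)+1$. For an $l$-partition $\ulambda$, the following are equivalent.
\begin{enumerate}
\item $\ulambda\in\Phi^\bs$.
\item There are bijections $w_1,\dots,w_l$ of $\Z$ such that, on putting $w_{l+1}(k)=w_1(k-e)+e$, we have for $1\leq c\leq l$:
\begin{enumerate}
\item $w_c(\Z_{\leq s_c})=X_c$, and $w_c(k)=k$ for $k\ll0$;
\item $w_c(k)\geq w_{c+1}(k)$ for $k\leq s_c$, and $w_c(k)\leq w_{c+1}(k)$ for $k>s_c$.
\end{enumerate}
\item The following two conditions hold:
\begin{enumerate}
\item $W_m(T)\leq d_m(\bs)$ for $1\leq m\leq l$ and every decreasing filling $T$ of $Q_L$;
\item the equation $\psi_l\circ\dots\circ\psi_1(x)=x+e$ has exactly one solution $x\in\Z$.
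\end{enumerate}
\end{enumerate}
\end{thm}

In (2), think of $w_c(k)$ as the position of a label $k$ on the $c$-th runner of the abacus. The beads carry the labels $\leq s_c$ and the holes carry the others. In passing to the next runner, the labels of beads move weakly down and the labels of holes move weakly up. For a FLOTW multicharge, (3a) and (3b) amount to (F1) and (F2), as we shall see. Taking $s_c-s_{c+1}\geq n$ for $1\leq c<l$, we obtain two descriptions of the Kleshchev $l$-partitions of $n$, for every $e$ and $l$.

\subsection{Proof of the equivalence of (1) and (2)}
Let $w$ be a bijection of $\Z$ with $w(k)=k$ for $k\ll0$. Put $r_w(k,x)=\#\{h\leq k\mid w(h)>x\}$. Counting the $h\leq k$ with $w(h)\leq x$ in two ways gives
\begin{equation}\label{dual}
r_w(k,x)=k-x+\#\{h>k\mid w(h)\leq x\}.
\end{equation}

\begin{defn}
A \emph{chain} for $\ulambda$ is a sequence $(w_c)_{c\in\Z}$ of bijections of $\Z$ which satisfies (2a) for all $c$ and has the following properties, where $r_c=r_{w_c}$:
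\begin{itemize}
\item $w_{c+l}(k+e)=w_c(k)+e$ for all $c$ and $k$;
\item there is a constant $D$ with $|w_c(k)-k|\leq D$ for all $c$ and $k$;
\item $r_c(k,x)\geq r_{c+1}(k,x)$ for all $c$, $k$ and $x$.
\end{itemize}
\end{defn}

For fixed $k$ and $x$, the integer $r_c(k,x)$ is bounded and weakly increases as $c\to-\infty$, so it is eventually constant. We have $[w_c(k)>x]=r_c(k,x)-r_c(k-1,x)$, and only the $x$ with $|x-k|\leq D$ are needed to determine $w_c(k)$. Hence $w_c(k)$ has a constant value $\omega(k)$ for $c\ll0$. We call $\omega$ the \emph{tail} of the chain. It is a bijection, being a pointwise limit of bijections which move every integer by at most $D$. It satisfies $\omega(k+e)=\omega(k)+e$. By periodicity, for each fixed $c$,
\begin{equation}\label{tail}
w_c(k)=\omega(k)\qquad\text{for }k\gg0 .
\end{equation}

\begin{lem}\label{monotone}
Condition (2) holds if and only if $\ulambda$ has a chain.
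\end{lem}

\begin{proof}
Assume (2), and extend the $w_c$ periodically. The inequality $r_c(k,x)\geq r_{c+1}(k,x)$ follows from (2b): directly if $k\leq s_c$, and through \eqref{dual} if $k>s_c$. For $k\gg0$ we have
\[
w_1(k)\leq w_2(k)\leq\dots\leq w_l(k)\leq w_1(k-e)+e .
\]
So it suffices to show that $g(k)=w_1(k)-k$ is bounded. For large $k$, this function weakly decreases along each class modulo $e$. It is therefore bounded above, and if it were not bounded below, the sums $\sum_{h\leq k}g(h)$ would tend to $-\infty$. But these sums are nonnegative, because $w_1$ is a bijection which fixes all $h\ll0$. Thus $(w_c)$ is a chain.

Conversely, assume that $\ulambda$ has a chain. Fix $D$ and $k_0$ such that it has the bound $D$ and such that $w_1,\dots,w_l$ fix every $k\leq k_0$. The chains for $\ulambda$ with these two properties form a compact set for pointwise convergence. Choose one which minimizes the continuous function
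\[
\sum_{c=1}^l\ \sum_{k,x\in\Z}2^{-|k|-|x|}\,r_c(k,x).
\]
We show that it satisfies (2b). Fix $c\in[1,l]$ and write $w=w_c$, $u=w_{c+1}$.

Suppose that $w(k)<u(k)$ for some $k\leq s_c$, and take the least such $k$. For $k'<k$ we then have
\[
r_w(k',x)-r_u(k',x)=\#\{h\leq k'\mid u(h)\leq x<w(h)\}.
\]
At $x=w(k)$, the difference $r_w-r_u$ drops by $1$ from $k-1$ to $k$, and it remains nonnegative. So there is $h<k$ with $u(h)\leq w(k)<w(h)$. Let $w'$ be obtained from $w$ by exchanging its values at $h$ and $k$. Then $r_{w'}=r_w-1$ on the rectangle $h\leq k'<k$, $w(k)\leq x<w(h)$, and $r_{w'}=r_w$ elsewhere. On this rectangle, $h$ is counted in the difference above. Hence $r_{w'}\geq r_u$.

Suppose instead that $w(k)>u(k)$ for some $k>s_c$. By \eqref{tail} there is a greatest such $k$. By \eqref{dual}, for $k'\geq k$,
\[
r_w(k',x)-r_u(k',x)=\#\{h>k'\mid w(h)\leq x<u(h)\}.
\]
At $x=w(k)-1$, the difference $r_w-r_u$ rises by $1$ from $k-1$ to $k$. So there is $h>k$ with $w(h)<w(k)\leq u(h)$. Exchanging the values at $k$ and $h$ lowers $r_w$ by $1$ exactly on the rectangle $k\leq k'<h$, $w(h)\leq x<w(k)$, where $h$ is counted. Again $r_{w'}\geq r_u$.

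In both cases $h$ and $k$ are on the same side of $s_c$, so $w'(\Z_{\leq s_c})=X_c$. Since the two values were in decreasing order, $w'$ still has the bound $D$ and fixes $\Z_{\leq k_0}$. Replace $w_c$ by $w'$, and its translates accordingly. The new rank functions satisfy $r'_b\geq r_{b+1}\geq r'_{b+1}$ for all $b$. We have obtained a chain which contradicts minimality.
\end{proof}

Fix $j\in\Z$. We say that $w$ has an \emph{ascent} at $j$ if $w^{-1}(j)<w^{-1}(j+1)$, and a \emph{descent} otherwise. Considering which of $w^{-1}(j)$ and $w^{-1}(j+1)$ are $\leq k$, we find
\begin{equation}\label{types}
r_w(k,j)=
\begin{cases}
\max\bigl(r_w(k,j+1),\ r_w(k,j-1)-1\bigr)&\text{for an ascent,}\\
\min\bigl(r_w(k,j+1)+1,\ r_w(k,j-1)\bigr)&\text{for a descent.}
\end{cases}
\end{equation}
Both expressions are weakly increasing in $r_w(k,j\pm1)$. The first is at most the second, because $0\leq r_w(k,j-1)-r_w(k,j+1)\leq2$. In a chain, $w_c$ has an ascent at $j$ if the letter of $X_c$ in the $j$-word is $A$, and a descent if it is $R$.

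A \emph{$j$-modification} of a chain consists in choosing a set of indices $c$, and in exchanging the values $j+pe$ and $j+pe+1$ in $w_{c+pl}$, for each chosen $c$ and each $p\in\Z$. These exchanges involve disjoint pairs of values, since $e\geq2$.

\begin{lem}\label{modify}
Let $(w_c)$ be a chain for $\ulambda$.
\begin{enumerate}
\item If $\te_j\ulambda$ (resp.\ $\tf_j\ulambda$) is not zero, it has a chain which is a $j$-modification of $(w_c)$.
\item If $\te_j\ulambda=0$, then $\ulambda$ has a chain which is a $j$-modification of $(w_c)$ and has an ascent at $j$ for all $c\ll0$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), let $a$ be the index of the letter which is changed. Let $a^-<a<a^+$ be the nearest indices with a letter $A$ or $R$, taken to be $\mp\infty$ if they do not exist. By the crystal rule, the letter at $a^-$ is $R$ and the letter at $a^+$ is $A$, when these indices are finite. We make the exchange at $a$, and the exchanges needed to have descents for $a^-<c<a$ and ascents for $a<c<a^+$. In case (2), put $a^-=-\infty$ and let $a^+$ be the first index with a letter $A$ or $R$, or $+\infty$ if there is none. This letter is $A$, because $\te_j\ulambda=0$. We make the exchanges needed to have ascents for all $c<a^+$.

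An exchange at a letter $F$ or $O$ does not alter $X_c$, so the new bijections give the required sets. For $c\gg0$, the bijection $w_c$ fixes $j$ and $j+1$, and no exchange is made at $(c,j)$. By periodicity, each new bijection fixes all $k\ll0$. The bound $D$ grows by at most $1$.

The value $r_c(k,x)$ can change only if $x$ is congruent to $j$ modulo $e$. So it is enough to check $r_c(k,j)\geq r_{c+1}(k,j)$ when an exchange was made at $(c,j)$ or at $(c+1,j)$. In that case $a^-\leq c<c+1\leq a^+$. In this range of indices, all descents now precede all ascents. The inequality therefore follows from \eqref{types} and from the unchanged inequalities at $j-1$ and $j+1$.
\end{proof}

The identity maps form a chain for $\uempty$. By Lemma \ref{modify} (1), every element of $\Phi^\bs$ has a chain.

Conversely, let $\ulambda$ have a chain with tail $\omega$. We show that $\ulambda\in\Phi^\bs$ by induction on the number of inversions of $\omega$, counted up to translation by $e$. If there is none, then $\omega$ is a translation. As $w_1$ is a bijection which fixes all $k\ll0$, \eqref{tail} shows that $\omega$ is the identity. For each $c$ and for $b\ll c$, we then have $r_c(s_c,s_c)\leq r_b(s_c,s_c)=0$. So $X_c\subseteq\Z_{\leq s_c}$ for all $c$, and $\ulambda=\uempty$.

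Otherwise $\omega$ has a descent at some $j$. Let $\unu$ be obtained from $\ulambda$ by applying $\te_j$ as often as possible. By both parts of Lemma \ref{modify}, $\unu$ has a chain which is a $j$-modification of $(w_c)$ and has an ascent at $j$ for $c\ll0$. Its tail is $\omega$ with the values $j+pe$ and $j+pe+1$ exchanged for all $p$, so it has one inversion fewer. By induction $\unu\in\Phi^\bs$, and hence $\ulambda\in\Phi^\bs$. With Lemma \ref{monotone}, this proves that (1) and (2) are equivalent.\qed

\subsection{Proof of the equivalence of (1) and (3)}
A \emph{periodic walk} is a sequence $(x_c)_{c\in\Z}$ with $x_{c+1}=\psi_c(x_c)$ and $x_{c+l}=x_c+e$. Condition (3b) says that there is exactly one periodic walk.

\begin{lem}\label{walk1}
If $l\geq2$, then $\ulambda$ and $E_c\ulambda$ have the same number of periodic walks.
\end{lem}

\begin{proof}
A periodic walk is determined by $x_{c-1}$, which is any solution of
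\[
\psi_{c+l-2}\circ\dots\circ\psi_c\circ\psi_{c-1}(x)=x+e .
\]
So it suffices to show that $E_c$ preserves $\psi_c\circ\psi_{c-1}$. For $z\geq x$, we have $\psi_c(\psi_{c-1}(x))>z$ if and only if $[x,u]\subseteq X_{c-1}$ and $[u+1,z]\subseteq X_c$ for some $u\in[x-1,z]$. The number of holes in these two intervals is $K_{c-1}(u)-K_{c-1}(x-1)+K_c(z)-K_c(u)$. The condition is thus
\[
K_c(z)-K_{c-1}(x-1)-\max_{x-1\leq u\leq z}\delta_c(u)=0 .
\]
The map $E_c$ replaces $K_c$, $K_{c-1}$ and $\delta_c$ by $K_c-M_c^-$, $K_{c-1}+M_c^-$ and $\delta_c-2M_c^-$. By Lemma \ref{pitman}, the left-hand side is unchanged.
\end{proof}

\begin{lem}\label{walk2}
Let $\bs$ be a FLOTW multicharge. Then (F1) holds if and only if $\delta_c\leq0$ for all $c$. In this case, (F2) is equivalent to (3b).
\end{lem}

\begin{proof}
For $k\leq s_c$, the bead $\lambda^c_{s_c-k+1}+k$ is $\leq x$ if and only if $x-K_c(x)\geq k$. This gives the first assertion.

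Assume that $K_c\leq K_{c-1}$ for all $c$. Call $k\geq0$ \emph{full} if every $x\in\Z$ is a bead of some $X_c$ with $K_c(x)=k$. Such a bead corresponds to a row of length $k$, whose right end has content $x-1$ if $k>0$. So $0$ is full, and (F2) says that no other integer is full. We show that the periodic walks are in bijection with the full integers.

Let $(x_c)$ be a periodic walk. All elements of $[x_c,x_{c+1}-1]$ are beads of $X_c$, so
\[
K_c(x_c-1)=K_c(x_{c+1}-1)\geq K_{c+1}(x_{c+1}-1).
\]
By periodicity, these numbers have a common value $k$. The intervals $[x_c,x_{c+1}-1]$ cover $\Z$, so $k$ is full. Moreover $x_{c+1}$ is the $(k+1)$-th smallest hole of $X_c$, so $k$ determines the walk.

Conversely, let $k$ be full, and define $x_{c+1}$ to be the $(k+1)$-th smallest hole of $X_c$, for every $c$. Choose $b$ with $x_c\in X_b$ and $K_b(x_c)=k$. Since $K_{c-1}(x_c)=k+1$, we have $b\geq c$. Hence
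\[
k=K_b(x_c-1)\leq K_c(x_c-1)\leq K_{c-1}(x_c-1)=k .
\]
Therefore $\psi_c(x_c)=x_{c+1}$, and $(x_c)$ is a periodic walk with the value $k$.
\end{proof}

Let $\Gamma_{m,Y}(\ulambda)$ be the maximum of $W_m(T)$ over all decreasing fillings $T$ of $Y$. It is equal to $\Gamma^-_{m,Y}(\ulambda;x)$ for $x\gg0$. It weakly increases with $Y$, since a filling can be extended by very negative entries, which contribute $0$. By periodicity, (3a) says that $\Gamma_{m,Q_L}(\ulambda)\leq d_m(\bs)$ for all $m\in\Z$.

For a ray $I$ of centre $m$, put
\[
\langle I,\bs\rangle=\sum_{a\in I,\ a<m}s_a-\sum_{b\notin I,\ b\geq m}s_b=\sum_{a\geq1}(s_{i_a}-s_{m+a-1}).
\]
This is the value of $W_m$ on a filling of $Y(I)$ by a large constant. The integer $d_m(\bs)$ is the maximum of $\langle I,\bs\rangle$ over the rays of centre $m$. It is attained by any $I$ such that $s_a\geq s_b$ whenever $a\in I$ and $b\notin I$.

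We argue by induction on $r=\inv(\bs)$, for all $L\geq2r+1$ at once. If $r=0$, every $d_m(\bs)$ is zero. Then (3a) is equivalent to $\delta_c\leq0$ for all $c$, as one sees by using the diagram with one box. The result follows from Proposition \ref{flotw} and Lemma \ref{walk2}.

Let $r>0$. Then $l\geq2$ and $s_{c-1}>s_c$ for some $c$. Put $\epsilon=s_{c-1}-s_c$ and $\bs'=\bs\tau_c$, so that $\inv(\bs')=r-1$.

We claim that each of (1) and (3a) implies $\epsilon_c(\ulambda)=\epsilon$. For (1), this is Proposition \ref{step}. Assume (3a). There is a product $\sigma$ of $r$ elements $\tau_b$ such that $\bs\sigma$ is a FLOTW multicharge. Put $m=\sigma^{-1}(c-1)$ and $I=\{\sigma(m),\sigma(m+1),\dots\}$. This ray has centre $m$, and $\langle I,\bs\rangle=d_m(\bs)$. Each $\tau_b$ lengthens the first row and the first column of a diagram by at most one, so $Y(I)\subseteq Q_r\subseteq Q_L$. Since $s_c<s_{c-1}$, we have $c-1\in I$ and $c\notin I$. So $Y(I)$ has a removable box of colour $c$. Put any integer $u$ in this box and a large constant in the others. Then (3a) gives $d_m(\bs)-\epsilon+\delta_c(u)\leq d_m(\bs)$. Thus $\delta_c\leq\epsilon$, with equality near $+\infty$, and the claim is proved.

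We may therefore assume that $\epsilon_c(\ulambda)=\epsilon$, so that $\ulambda'=E_c\ulambda$ has multicharge $\bs'$. By Proposition \ref{step} (2) and Lemma \ref{walk1}, each of (1) and (3b) holds for $\ulambda$ if and only if it holds for $\ulambda'$. The map $I\mapsto\tau_cI$ permutes the rays of centre $m$, and $\langle I,\bs\rangle=\langle\tau_cI,\bs'\rangle+[m\equiv c]\,\epsilon$. Hence
\[
d_m(\bs)=d_m(\bs')+[m\equiv c]\,\epsilon .
\]
For $k\geq1$, one of the rectangles $k\times k$ and $k\times(k+1)$ has its corner of colour $\not\equiv c$. It lies between $Q_k$ and $Q_{k+1}$, and it stays inside $Q_{k+2}$ when addable boxes are added. Apply Proposition \ref{transport} to this rectangle, with $x\gg0$, first for $k=L-2$ and then for $k=L$. We obtain
\begin{align*}
\Gamma_{m,Q_{L-2}}(\ulambda')-d_m(\bs')&\leq\Gamma_{m,Q_L}(\ulambda)-d_m(\bs)\\
&\leq\Gamma_{m,Q_{L+1}}(\ulambda')-d_m(\bs').
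\end{align*}
If $\ulambda$ satisfies (3), the first inequality and the induction hypothesis for $L-2$ give $\ulambda'\in\Phi^{\bs'}$, and so $\ulambda\in\Phi^\bs$. If $\ulambda\in\Phi^\bs$, the induction hypothesis for $L+1$ and the second inequality give (3). This completes the proof of Theorem \ref{char}.\qed

\subsection{Examples}
Let $e=2$ and $\bs=(2,0)$. For $\ulambda=((1),(1))$, condition (2) is satisfied by $w_1=w_2$ equal to the product of the transpositions $(2p,2p+1)$, $p\geq0$. So $\ulambda\in\Phi^\bs$. For $\ulambda=(\emptyset,(1))$, take $m=3$ and fill the diagram $(2,1)$ with the constant $2$. We get $W_3(T)=K_4(2)-K_1(2)=1$, whereas $d_3(\bs)=0$. So $\ulambda\notin\Phi^\bs$.

Let $e=2$, $\bs=(0,0,1)$ and $\ulambda=((2),\emptyset,(2))$. Condition (3a) holds, but the equation in (3b) has the solutions $-1$ and $2$. So $\ulambda\notin\Phi^\bs$.

\section{Relation with earlier results}\label{relation}

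The isomorphism of Corollary \ref{elementary} is the one described in \cite{J1} for $l=2$, and in \cite{JL1} for all $l$ by means of combinatorial $R$-matrices. Lemma \ref{commute} is an instance of the commutation of the two crystal structures on binary matrices \cite{vL}, extended to Fock spaces in \cite{Ge2}; see also \cite{GL}. In these terms, $E_c$ is a Pitman transform for the second structure. Lemma \ref{pitman} and the inversion formula of Proposition \ref{step} (2) are discrete versions of facts in \cite[\S2]{BBO}. The lowering case of Theorem \ref{main} is a periodic counterpart of the formula of \cite[\S3]{BBO} for finite Weyl groups, which itself extends Greene's theorem \cite{Gr}. What we add is a formula in both directions for the extended affine symmetric group acting on Uglov $l$-partitions, and its use in the criterion (3).

The inequality $r_c\geq r_{c+1}$ is the Bruhat order. Our chains are therefore periodic analogues of the defining chains of Lakshmibai and Seshadri \cite{LS}, which recognize the highest component of a tensor product \cite{Li}. Related arguments in the affine Weyl group underlie \cite{AKT} and \cite{JL3}. Inequalities of the form (2b) also occur in the $k$-Bruhat order \cite{BS} and in multiline queues \cite{AGS}. The new features are that a periodic chain of permutations of $\Z$ handles every multicharge, and that no separate analogue of (F2) has to be imposed in (2). Condition (3b) is in the spirit of the periods of an abacus studied in \cite{JL2} and \cite{GN}.

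When no raising or lowering element carries $\bs$ to $\bt$, Corollary \ref{all} uses two formulas in succession. We do not know whether a single maximum of the same kind can replace them.

\end{document}
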